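\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}{Conjecture}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ed}{\mathsf{ed}_{\Gc}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\Clos}{\mathsf{Clos}}
\newcommand{\ED}{\textsc{Elimination Distance to $\Gc$}}

\title{Elimination Distance to Minor-Closed Classes\\ in $2^{O(k^2)}\cdot n^{O(1)}$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elimination distance to a graph class $\Gc$ generalizes treedepth by stopping the elimination of a component once it belongs to $\Gc$.
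Treedepth at most $k$ can be decided in $2^{O(k^2)}\cdot n$ time.
For an arbitrary minor-closed class, the algorithm of Morelle, Sau, Stamoulis, and Thilikos [ICALP 2023] is triple-exponential in a polynomial of $k$, and it was open whether one exponential suffices.
We show that for every minor-closed class the problem can be solved in $4^{k^2+o(k^2)}\cdot n^{O(1)}$ time, where the class affects neither the leading term in $k$ nor the exponent of $n$.
A dependence of $2^{o(k^2)}$ for any one proper minor-closed class would imply the same for treedepth.
We also give a second algorithm that runs in $2^{k^{O(1)}}\cdot n^2$ time.
Both algorithms rest on an irrelevant vertex theorem that needs no homogeneous wall.
\end{abstract}

\section{Introduction}

Elimination distance, introduced by Bulian and Dawar~\cite{BD16,BD17}, measures how far a graph is from a class $\Gc$ when different components may be modified in parallel.
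We set $\ed(G)=0$ if $G\in\Gc$.
Otherwise, $\ed(G)=1+\min_v\ed(G-v)$ if $G$ is connected, and $\ed(G)$ is the maximum over the components if it is not.
When $\Gc$ contains only the empty graph, this is treedepth.
The parameter can be much smaller than both the treedepth and the vertex deletion distance to $\Gc$, and many problems remain tractable with respect to it~\cite{AKL22,JKW21}.
We study the cost of computing it for a fixed minor-closed class, such as the planar graphs.

\begin{center}
\fbox{\parbox{0.9\textwidth}{\ED\\[2pt]
\emph{Input:} Graph $G$ on $n$ vertices, integer $k$\\
\emph{Question:} Is $\ed(G)\le k$?}}
\end{center}

Bulian and Dawar~\cite{BD17} proved that this problem is FPT in $k$, with no explicit bound.
The first explicit bounds are due to Morelle, Sau, Stamoulis, and Thilikos~\cite{MSST}.
They obtained $2^{2^{2^{k^{O(1)}}}}\cdot n^2$ time in general, and $2^{2^{O(k^2\log k)}}\cdot n^2$ or $2^{k^{O(1)}}\cdot n^3$ time when $\Gc$ excludes an apex graph.
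The degrees of the polynomials in $k$ depend on $\Gc$.
They left open whether a single exponential is possible for all minor-closed classes.
For comparison, Reidl, Rossmanith, S\'anchez Villaamil, and Sikdar~\cite{RRSS} compute treedepth in $2^{O(k^2)}\cdot n$ time.
Our main result gives this dependence on $k$ for every minor-closed class.

\begin{theorem}\label{thm:main}
For every minor-closed class $\Gc$, a deterministic algorithm solves \ED{} in $4^{k^2}\cdot 2^{O(k^{3/2}\log k)}\cdot n^{O(1)}$ time, where the exponent of $n$ does not depend on $\Gc$.
On a yes-instance it returns a witnessing elimination.
\end{theorem}

To our knowledge this is new even for elimination distance to planarity.
The exponent cannot be lowered to $o(k^2)$ for any proper minor-closed class without doing the same for treedepth (Observation~\ref{obs:td}).
We have not optimized the polynomial in Theorem~\ref{thm:main}, and it is larger than quadratic.
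Our second result keeps the quadratic factor of~\cite{MSST} and removes two of its three exponentials.

\begin{theorem}\label{thm:quad}
For every minor-closed class $\Gc$, a deterministic algorithm solves \ED{} in $2^{k^{O(1)}}\cdot n^2$ time, where the degree in $k$ depends on $\Gc$.
\end{theorem}

\subparagraph*{Related work.}
Agrawal et al.~\cite{AKL22} gave non-uniform FPT algorithms for many hereditary target classes, and Jansen, de Kroon, and W\l odarczyk~\cite{JKW21,JKW23} gave approximation algorithms.
Vertex deletion to a minor-closed class can be solved in $2^{k^{O(1)}}\cdot n^2$ time~\cite{SST,MSST}.
The algorithms of~\cite{SST,MSST} find irrelevant vertices in flat walls that are \emph{homogeneous}, meaning that all bricks contain the same small minors.
Gorsky, Seweryn, and Wiederrecht~\cite{GSW} recently proved polynomial bounds for finding such walls, which gives $2^{O(k^{16})}\cdot n^2$ time for vertex deletion.
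They note that the elimination distance algorithms of~\cite{MSST} benefit as well.
As far as we can see, a direct substitution leaves the general algorithm double-exponential.

\subparagraph*{Overview and methods.}
Section~\ref{sec:flat} turns a flat wall into a long, narrow grid and proves two rerouting lemmas.

In Section~\ref{sec:irr} we cut this grid into square tiles and assign types to them.
If the types of a tile recur often enough, its centre is irrelevant: the part of a forbidden minor near the centre can be rebuilt in a distant tile and reconnected through a corridor of constant width.
Discarding one of many equivalent subwalls is a known device in algorithmic meta-theorems~\cite{FGSST,GSTmc}.
What matters here is that the number of types does not depend on $k$.
Using many nested rings so that one survives the deletions is standard~\cite{MS,JLS}.
Section~\ref{sec:quad} derives Theorem~\ref{thm:quad}.

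Section~\ref{sec:main} proves Theorem~\ref{thm:main}.
Iterative compression splits the graph into pieces that lie in $\Gc$ and have at most $k+1$ neighbours.
Once the positions of these neighbours are fixed, we reduce the treewidth of a piece to $O(k^{3/2})$.
The dynamic programming of~\cite{MSST} would now take $2^{O(k^{5/2})}$ time per bag.
We use the states of~\cite{RRSS} in the form given by Jaffke, de Lima, Nadara, and Sam~\cite{JLNS}, whose count shows that the only expensive part of a state is its set of occupied tree nodes.
Within a piece, this set can be confined to $k(k+1)$ nodes, however large the bag is.

\section{Preliminaries}

Graphs are finite and simple.
We fix a nonempty minor-closed class $\Gc$ other than the class of all graphs.
Hidden constants may depend on $\Gc$, except in exponents of $n$.
Adding to $\Gc$ all disjoint unions of its members does not change $\ed$, so we assume that $\Gc$ is closed under disjoint union.

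Fix $h\ge2$ with $K_h\notin\Gc$.
Graphs in $\Gc$ have a linear number of edges, and $\Gc$ has finitely many excluded minors~\cite{RS20}.
Hence there is a constant $\eta$ such that every graph outside $\Gc$ contains a subdivision of a graph outside $\Gc$ on at most $\eta$ vertices.
We test membership in $\Gc$ with the following theorem.

\begin{theorem}[Korhonen, Pilipczuk, and Stamoulis~\cite{KPS}]\label{thm:kps}
For a fixed graph $F$, one can decide in $(|V(G)|+|E(G)|)^{1+o(1)}$ time whether $G$ has a minor model of $F$ in which specified branch sets each contain a specified vertex.
\end{theorem}

\paragraph*{Solutions.}
Let $\TT$ be the rooted tree in which the root has depth $0$, every node of depth at most $k$ has countably infinitely many children, and the nodes of depth $k+1$ are leaves.
Nodes of depth $1,\dots,k$ are \emph{slots} and leaves are \emph{bins}.
Each node is an ancestor of itself.
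For a set $T$ of nodes, $\Clos(T)$ consists of the root and all ancestors of nodes in $T$.

\begin{definition}
A \emph{solution} of $G$ is a map $\varphi$ from $V(G)$ to the slots and bins such that adjacent vertices have comparable images, each slot receives at most one vertex, and the vertices in each bin induce a graph in $\Gc$.
The \emph{remainder} of $\varphi$ is the subgraph induced by all vertices in bins.
\end{definition}

Distinct bins are incomparable, so the last condition says that the remainder is in $\Gc$.
A solution stays a solution when restricted to an induced subgraph or composed with an automorphism of $\TT$.

\begin{observation}
$G$ has a solution if and only if $\ed(G)\le k$.
\end{observation}
\begin{proof}
We use induction on $k$, the case $k=0$ being immediate.
Both conditions can be checked componentwise.
A solution maps a connected graph into the subtree of one child of the root, and that child holds at most one vertex.
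So a nonempty connected graph has a solution for $k$ exactly when deleting some vertex leaves a graph with a solution for $k-1$.
\end{proof}

\paragraph*{Linkages.}
A \emph{linkage} is a union of disjoint paths.
Two linkages are \emph{equivalent} if their paths have the same pairs of ends.
A linkage in $G$ is \emph{vital} if it spans $G$ and no other linkage in $G$ is equivalent to it.

\begin{theorem}[Robertson and Seymour~\cite{RS21}]\label{thm:vital}
For every $p$ there is $w=w(p)$ such that every graph with a vital linkage of at most $p$ paths has treewidth at most $w-2$.
\end{theorem}

\begin{theorem}[Robertson and Seymour~\cite{RS22}]\label{thm:insulated}
For every $p$ there is $\lambda_0$ with the following property.
Let $F$ be a subgraph of $G$, drawn in the sphere, with $\lambda_0$ disjoint cycles that bound nested closed discs.
Suppose that $F$ contains every edge of $G$ incident with a vertex in the largest disc.
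Let $L$ be a linkage in $G$ with at most $p$ paths and no end in that disc.
Then for every vertex $v$ in the interior of the smallest disc, $G-v$ contains a linkage equivalent to $L$.
\end{theorem}

\paragraph*{Grids and walls.}
We view the $a\times b$ grid as a rectangle of \emph{points} of $\mathbb Z^2$ with $a$ rows and $b$ columns.
Distances between points are taken in the maximum norm.
A point is \emph{inner} if it is not on the border of the rectangle.
For a minor model $(V_x)$ of a grid and a set $\Omega$ of points, we write $V_\Omega=\bigcup_{x\in\Omega}V_x$.

An $r$-wall, defined as in~\cite{KTW}, has $r$ horizontal paths, $r$ vertical paths, and an outer cycle through four corners.
A model of the $2r\times2r$ grid contains an $r$-wall.

\begin{theorem}[Gorsky, Stamoulis, Thilikos, and Wiederrecht~\cite{GSTW}]\label{thm:grid}
Given a $K_h$-minor-free graph and an integer $r$, one can find either an $r\times r$ grid minor or a tree decomposition of width $h^{O(1)}\cdot r$ in $2^{h^{O(1)}}\cdot n^{O(1)}$ time.
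\end{theorem}

The \emph{torso} of a graph $K$ on $N\subseteq V(K)$ is obtained from $K[N]$ by making the neighbourhood of each component of $K-N$ a clique.
A connected set of $K$ that meets $N$ does so in a connected set of the torso.
Consequently, a minor model whose branch sets all meet $N$ restricts to a model in the torso.

\begin{theorem}[Flat Wall Theorem~\cite{RS13,KTW}]\label{thm:fwt}
Given $G$, $t$, $r$ and an $R$-wall in $G$ with $R=49152\,t^{24}(60t^2+r)$, one can find in $t^{O(1)}(|V(G)|+|E(G)|)$ time either a $K_t$ minor or the following: a set $A$ of at most $12288\,t^{24}$ vertices, a subgraph $K_0$ of $G-A$, an $r$-wall in $K_0$ with outer cycle $C$, and a set $N\subseteq V(K_0)$ containing the corners, such that
\begin{enumerate}
\item[(a)] every edge of $G-A$ with an end in $V(K_0)\setminus V(C)$ belongs to $K_0$;
\item[(b)] every component of $K_0-N$ has at most three neighbours in $K_0$;
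\item[(c)] the torso of $K_0$ on $N$ is planar.
\end{enumerate}
\end{theorem}

In the terms of~\cite{KTW}, $K_0$ is the side of the separation that contains the wall, and $N$ is the vertex set of the planar reduction that certifies flatness.

\paragraph*{Boundaried graphs.}
A \emph{boundaried graph} is a graph with a distinguished set of named vertices, its boundary.
Two boundaried graphs are \emph{compatible} if they have the same boundary and induce the same graph on it.
We then write $H\oplus J$ for the result of gluing them along the boundary.
Compatible graphs $H,H'$ are \emph{equivalent} if $H\oplus J\in\Gc\Leftrightarrow H'\oplus J\in\Gc$ for every compatible $J$.

\begin{theorem}[Baste, Sau, and Thilikos~\cite{BST}]\label{thm:rep}
Every graph in $\Gc$ with a boundary of size $t$ is equivalent to a boundaried graph on $O(t+1)$ vertices.
\end{theorem}

\section{Rerouting linkages in flat grids}\label{sec:flat}

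We use flatness in the following form.

\begin{definition}
A \emph{flat grid} in a graph $K$ is a minor model $(V_x)_{x\in\Gamma}$ of a grid $\Gamma$, with a set $N\subseteq V_\Gamma$, such that:
\begin{enumerate}
\item[(F1)] if $x$ is inner, every neighbour of $V_x$ in $K$ lies in some $V_y$ with $y$ at distance $1$ from $x$;
\item[(F2)] every $V_x$ meets $N$, and every component of $K[V_\Gamma]-N$ lies within one $V_x$ and has at most three neighbours in $V_\Gamma$;
\item[(F3)] the torso of $K[V_\Gamma]$ on $N$ is planar.
\end{enumerate}
\end{definition}

A flat grid stays flat if we restrict it to a subrectangle, or merge consecutive rows or columns.
A grid with at least three rows and three columns is a subdivision of a $3$-connected planar graph.
So in any drawing of it in the sphere, the faces are bounded by the unit squares and by the border.

\begin{lemma}\label{lem:find}
For $3\le a\le b$ and $t\ge1$ there is $r=O(t^{26}\sqrt{ab})$ with the following property.
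Given $G$ and a model of the $r\times r$ grid in $G$, one can find in $(t+b)^{O(1)}(|V(G)|+|E(G)|)$ time either a $K_t$ minor, or a set $A$ of at most $12288\,t^{24}$ vertices and a flat $a\times b$ grid in $G-A$.
\end{lemma}
\begin{proof}
Let $\Gamma'$ be the $(a+2)\times(2b+4)$ grid and $g=\lceil\sqrt{(a+2)(2b+4)}\rceil$.
Then $\Gamma'$ is a minor of the $3g\times3g$ grid.
To see this, cut $\Gamma'$ into pieces of $g$ columns, stack them with every second piece rotated by a half turn, and join consecutive pieces by nested U-turns.

Apply Theorem~\ref{thm:fwt} to obtain a $(12g+2)$-wall.
Away from its outer cycle $C$, the wall contains a model of the $12g\times12g$ grid, with one branch set for each intersection of a horizontal and a vertical path.
Merge these sets in $4\times4$ blocks.
Each merged set meets $N$.
Otherwise it would lie in a component of $K_0-N$ that meets four horizontal and four vertical paths.
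By (b), this component would contain one path of each kind entirely.
The four ends of these two paths are joined to the corners by disjoint subpaths of $C$, which contradicts (b).

Let $K^*$ be the torso, and let $\partial=V(C)\cap N$, which is connected in $K^*$.
We now have a model $(V^*_x)$ of $\Gamma'$ in $K^*-\partial$.
Grow its branch sets until they cover their component of $K^*-\partial$.
Contracting $\partial$ and each branch set gives a planar graph that contains $\Gamma'$.
So adjacent branch sets correspond to points on a common face of $\Gamma'$, and all branch sets adjacent to $\partial$ correspond to points on one face.
Choose an $a\times b$ rectangle $\Gamma$ of inner points of $\Gamma'$ that avoids this face.

To obtain the sets $V_x$, add each component of $K_0-N$ that has a neighbour in some $V^*_x$ to one such set.
If two of its neighbours lie in the same set, choose that set.
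Otherwise at most three points are involved.
As grids have no triangles, one of them is incident with all grid edges among them, and we choose it.
This rule keeps the branch sets connected and preserves the adjacencies required by $\Gamma'$.

A component that meets $C$ has a neighbour in $\partial$.
Hence $V_x$ avoids $C$ for $x\in\Gamma$, and by (a) all edges of $G-A$ at $V_x$ belong to $K_0$.
Every neighbour of $V_x$ therefore lies in a set $V_y$ for which $V^*_y$ is adjacent to $V^*_x$ in $K^*$.
This gives (F1), while (F2) and (F3) follow from (b) and (c).
\end{proof}

For a set $\Omega$ of points, let $\Omega^i$ be the set of points of $\mathbb Z^2$ at distance at most $i$ from $\Omega$.
The next lemma moves a linkage out of a prescribed region.

\begin{lemma}\label{lem:clear}
For every $p$, the following holds for all sufficiently large $\lambda$.
Let $(V_x)$ be a flat grid in $G-U$, where $U\subseteq V(G)$.
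Let $\Omega$ be a union of two intersecting rectangles such that $\Omega^\lambda$ consists of inner points.
Let $L$ be a linkage in $G$ with at most $p$ paths, such that no vertex of $V_{\Omega^\lambda}$ is an end of $L$ or is adjacent in $L$ to $U$.
Then $L\cup G[V_{\Omega^\lambda}]$ contains a linkage that is equivalent to $L$ and avoids $V_\Omega$.
\end{lemma}
\begin{proof}
Let $\lambda\ge\lambda_0+4$, and let $F$ be the subgraph of the torso induced by $N\cap V_{\Omega^{\lambda-1}}$.
For $2\le i\le\lambda-3$, the points at distance exactly $i$ from $\Omega$ form a cycle of the grid, which lifts to a cycle of $F$ within the corresponding branch sets.
Fix a drawing of the torso.
Contracting the branch sets in it gives a drawing of a supergraph of the grid.
So the lifted cycles bound nested discs, the smallest has $N\cap V_{\Omega^1}$ in its interior, and the largest contains only vertices of $V_{\Omega^{\lambda-3}}$.

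Let $\mathcal D$ be the set of components of $G[V_\Gamma]-N$ that lie in $V_{\Omega^\lambda}$.
Each passage of $L$ through a member of $\mathcal D$ runs between two of its at most three neighbours in $N$.
Replace each such passage by an edge, and call the result $L^*$.
By (F1), every edge of $L^*$ at a vertex of the largest disc belongs to $F$.
Apply Theorem~\ref{thm:insulated} in $L^*\cup F$ to delete the vertices of $N\cap V_{\Omega^1}$ one at a time.

Every edge of the resulting linkage that is not in $L\cup G[V_{\Omega^\lambda}]$ joins two neighbours of a member of $\mathcal D$.
Replace it by a path through that member.
Two disjoint paths cannot need the same member, as it has at most three neighbours in $N$.
We thus get disjoint walks, which we shorten to paths.
No member inside $V_\Omega$ is used, because its neighbours in $N$ lie in $V_{\Omega^1}$.
\end{proof}

The last lemma makes a linkage cross a system of rings in a few controlled paths.
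Its first step is the minimal-linkage argument used for combing in~\cite{GSTcomb}.

\begin{lemma}\label{lem:straight}
Let $w=w(p)$, $\mu\ge1$ and $d_0=(w+1)(2\mu+2)^w$.
Let each vertex of $G$ have an integer \emph{level}, and let $J$ be a set of $d_0+1$ consecutive integers.
Suppose that for each $j\in J$ the vertices of level $j$ are spanned by a tree $T_j$ in $G$.
Let $L$ be a linkage with at most $p$ paths, such that levels change by at most $1$ along each edge of $L$ and no end of $L$ has its level in $J$.

Then $L\cup\bigcup_jT_j$ contains an equivalent linkage $L'$ with disjoint subpaths $R_1,\dots,R_q$, where $0\le q<w$, and there are an interval $[a,b]\subseteq J$ and $q$-element sets $\Lambda_1<\dots<\Lambda_\mu$ of levels in $[a,b]$, such that:
\begin{enumerate}
\item[(a)] all levels on the $R_i$ are in $J$, and every vertex of $L'$ with level in $[a,b]$ lies on some $R_i$;
\item[(b)] on $L'$, each $R_i$ is preceded by a vertex of level below $a$ and followed by a vertex of level above $b$, and neither lies on $R_1\cup\dots\cup R_q$;
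\item[(c)] each $R_i$ splits into consecutive disjoint subpaths $R_i^1,\dots,R_i^\mu$ so that, for $j\in\Lambda_t$, the tree $T_j$ meets $R_i^{t'}$ if and only if $t'=t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $T$ be the forest $\bigcup_jT_j$.
Choose $L'\subseteq L\cup T$ equivalent to $L$ with the fewest edges outside $T$.
An equivalent linkage in $L'\cup T$ must use all of these edges.
Its symmetric difference with $L'$ is then a subgraph of a forest with all degrees even, so it equals $L'$.

Discard the trees that miss $L'$.
Partition every other $T_j$ into subtrees that each contain one vertex of $L'$, and contract them.
Linkages in the resulting graph lift to $L'\cup T$, so $L'$ is vital there and the treewidth is at most $w-2$.
It follows that
\begin{equation}\label{eq:few}
\text{no $w$ disjoint subpaths of $L'$ all meet the same $w$ trees $T_j$.}
\end{equation}
Indeed, the unions of one such subpath and one such tree would give a bramble of order at least $w$ in the contracted graph, forcing treewidth at least $w-1$~\cite{ST}.

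A \emph{crossing} of an interval $[i,j]\subseteq J$ is a subpath of $L'$ with ends at levels $i$ and $j$ and all other levels strictly between.
Distinct crossings have disjoint interiors.
By~\eqref{eq:few} there are fewer than $w$ of them if $j-i\ge w+1$.
Each crossing contains a crossing of every subinterval, so a subinterval has at least as many crossings.

Divide $J$ into $2\mu+2$ intervals of equal length that share endpoints.
If one of them has more crossings than $J$, repeat this with that interval in place of $J$.
This can happen at most $w-1$ times.
We end with levels $a_0<\dots<a_{2\mu+2}$, at least $w+1$ apart, such that $[a_0,a_{2\mu+2}]$ and every $[a_t,a_{t+1}]$ have the same number $q<w$ of crossings.
Let $R_1,\dots,R_q$ be the interiors of the crossings of $[a_0,a_{2\mu+2}]$, directed upwards.
Each of these long crossings contains exactly one crossing of each $[a_t,a_{t+1}]$, and there are no others.

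Put $a=a_1$ and $b=a_{2\mu+1}$, so that (b) holds.
From a vertex with level in $[a,b]$, follow $L'$ in both directions until level $a_0$ or $a_{2\mu+2}$ is reached.
If both directions reached the same level, the first or the last short interval would have an additional crossing.
So the vertex lies on some $R_i$, which proves (a).

For (c), cut $R_i$ just before its first vertex of level $a_{2t-1}$ for $t=2,\dots,\mu$, and take $\Lambda_t\subseteq[a_{2t-1},a_{2t}]$.
Once $R_i$ has reached level $a_{2t+1}$ it never returns to level $a_{2t}$.
Hence it visits the levels in $\Lambda_t$ within $R_i^t$ and nowhere else.
\end{proof}

\section{The centre of a redundant tile is irrelevant}\label{sec:irr}

We fix the following constants, which depend only on $\Gc$:
\[
p=(\eta+h)^2,\quad w=w(p),\quad \mu=2\cdot w!,\quad d_0=(w+1)(2\mu+2)^w,\quad d=(p+1)(d_0+1).
\]
We also fix $\lambda\ge h$ for which Lemma~\ref{lem:clear} holds.
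For an integer $s\ge k+1$, let
\[
\zeta=3s+p+h^2,\qquad \alpha_0=\zeta(w+\lambda),\qquad \rho=\alpha_0+(s+1)d+1 .
\]
These three numbers are $O(s)$.

An \emph{$s$-strip} in $G$ consists of a set $U$ of at most $s$ vertices and a flat grid in $G-U$ whose inner points form one horizontal sequence of disjoint squares of side $2(\rho+w+\lambda)+1$.
These squares are the \emph{tiles}.
From now on, rows and columns consist of inner points only.
\emph{Ring $j$} of a tile is the set of points at distance $j$ from its centre, and its \emph{body} is the union of rings $0,\dots,\rho$.
A vertex of $U$ \emph{sees} a tile if it has a neighbour in $V_x$ for some $x$ in the body.

Let $Y\subseteq U$ with $|Y|<h$.
A \emph{$Y$-pattern} is a graph $F$ on at most $\eta+h+w$ vertices with $Y\subseteq V(F)$, together with a sequence of $q<w$ distinct vertices outside $Y$, called \emph{ports}.
A tile with centre $c$ and body $\Delta$ \emph{hosts} $F$ if there are integers $-\rho\le y_1<\dots<y_q\le\rho$ and a minor model of $F$ in $G[V_\Delta\cup Y]$ such that
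\begin{itemize}
\item the branch set of each $u\in Y$ contains $u$, and
\item the branch set of the $i$-th port contains $V_{c+(\rho,y_i)}$.
\end{itemize}
The \emph{$Y$-type} of a tile records which vertices of $Y$ see it and which $Y$-patterns it hosts.
For each $Y$ there are at most $\theta$ types, where $\theta$ depends only on $\Gc$.
After contracting the sets prescribed for the ports, hosting is a rooted minor test.
So a type can be computed with $s^{O(1)}$ calls to Theorem~\ref{thm:kps}.

\begin{definition}
Let $X^*\subseteq U$.
A tile $Q$ is \emph{redundant modulo $X^*$} if, for every set $Y\subseteq U\setminus X^*$ of fewer than $h$ vertices that all see $Q$, at least $\zeta$ tiles to the right of $Q$ have the same $Y$-type as $Q$.
\end{definition}

For any one set $Y$, at most $\theta\zeta$ tiles violate this requirement.
We first show that a solution puts most of a strip into a single bin.

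\begin{lemma}\label{lem:bin}
Let $c$ be the centre of a tile and $\varphi$ a solution of $G-V_c$.
There is a bin $\beta$, called the \emph{main bin}, with the following properties.
Let $P=\varphi^{-1}(\beta)$, and let $Z$ be the set of vertices in slots above $\beta$.
Call a point $x$ \emph{damaged} if $x=c$ or $V_x$ meets $Z$, and call a set of points \emph{intact} if it has no damaged point.
Then:
\begin{enumerate}
\item[(a)] at most $k+1$ points are damaged, and every neighbour of $P$ is in $Z\cup V_c$;
\item[(b)] $V_\Omega\subseteq P$ for every intact row, column or tile $\Omega$;
\item[(c)] fewer than $h$ vertices of $U\cap P$ see $h^2$ or more intact tiles.
\end{enumerate}
\end{lemma}
\begin{proof}
Property (a) holds for every bin.
For a node $u$ of depth at most $k$, define damage in the same way using the slots that are ancestors of $u$.
Let $C_u$ be the union of the sets $V_x$ over the intact rows and columns.
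It is nonempty and connected.
If $C_u$ is mapped strictly below $u$, then it is mapped into the subtree of a single child $u'$.
If $u'$ is a slot, then $C_{u'}\subseteq C_u$ is mapped strictly below $u'$.
Descending from the root, we reach a bin that satisfies (b) for rows and columns.
An intact tile is a union of intact columns.

Suppose that $u_1,\dots,u_h$ contradict (c).
Choose distinct intact tiles $Q_{ij}$ for $1\le i,j\le h$, and points $x_{ij}$ in their bodies, such that $u_i$ has a neighbour in $V_{x_{ij}}$.
In a rectangle with at least $h+2$ columns, any $h$ points of the first column can be joined, in order, to any $h$ points of the last column by disjoint paths that are otherwise disjoint from these columns.
Take $h$ intact rows.
Using this fact twice in each $Q_{ij}$, divert them disjointly so that the $j$-th passes through $x_{ij}$.
These $h$ paths and $u_1,\dots,u_h$ give a $K_{h,h}$ minor, and hence a $K_h$ minor, in $G[P]$.
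This contradicts $G[P]\in\Gc$.
\end{proof}

The main result of this section is the following.

\begin{theorem}\label{thm:irr}
Let $Q$ be a tile with centre $c$ that is redundant modulo $X^*$.
Let $\varphi$ be a solution of $G-V_c$ that maps $X^*$ to slots above its main bin.
Then one can compute in polynomial time a solution of $G$ that agrees with $\varphi$ outside $V_Q$.
\end{theorem}

We keep these assumptions and the notation of Lemma~\ref{lem:bin} until the end of the section.
As at most $s$ points are damaged, $Q$ has $d$ consecutive intact rings $\alpha,\dots,\alpha+d-1$, all strictly between $\alpha_0$ and $\rho$.
Each of them is connected and meets an intact row, so its branch sets lie in $P$.
Let $I$ be the union of the branch sets in rings $0,\dots,\alpha-1$ of $Q$.

\begin{lemma}\label{lem:transplant}
$G[P\cup I]\in\Gc$.
\end{lemma}

We derive the theorem from this lemma before proving it.

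\begin{proof}[Proof of Theorem~\ref{thm:irr}]
A vertex $u\in U\setminus X^*$ that sees $Q$ also sees $\zeta$ other tiles, by redundancy with $Y=\{u\}$.
At least $h^2$ of these are intact, so $u\in P\cup Z$.
Moreover, $X^*\subseteq Z$.
By (F1), all other neighbours of $I$ lie in ring $\alpha$.
Thus every neighbour of $I$ is in $P\cup Z$.

Map all of $I$, which contains $V_c$, to $\beta$, and leave the other vertices in place.
Adjacent vertices still have comparable images.
The graph in $\beta$ is in $\Gc$ by Lemma~\ref{lem:transplant}, and every other node of $\TT$ only loses vertices.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:transplant}]
Suppose not.
Then $G[P\cup I]$ contains a subdivision $M$ of a graph outside $\Gc$ with at most $\eta$ vertices.
Let $Y$ be the set of vertices of $U\cap V(M)$ that see $Q$.
They lie in $P$, hence outside $X^*$, so each of them sees at least $h^2$ intact tiles.
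By Lemma~\ref{lem:bin}(c), $|Y|<h$.

Let $D$ consist of $Y$ and the branch vertices of $M$.
Then $M$ is a subdivision of a graph $M_0\notin\Gc$ with vertex set $D$, and $L=M-D$ is a linkage with at most $p$ paths.
Call the vertices of $D$ and the ends of $L$ \emph{special}; there are at most $p$ of them.
Replacing $L$ by an equivalent linkage that avoids $D$ gives another subdivision of $M_0$.
We do this three times, always within $G[P\cup I]$ and without adding vertices of $U$, and we keep the names $L$ and $M$.
We then find $M_0$ as a minor of $G[P]$.

\medskip\noindent\emph{Step 1: clearing a corridor.}
Mark a point $x$ if it is damaged, or if $V_x$ contains a special vertex or a vertex adjacent in $L$ to $U$.
At most $s+p+2s<\zeta$ points are marked.
So some tile $Q'$ to the right of $Q$ has the same $Y$-type as $Q$ and no marked point.

Choose coordinates in which $Q$ has centre $(0,0)$ and $Q'$ has centre $(c',0)$.
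The rows from $-\alpha_0$ to $\alpha_0$ contain $\zeta$ disjoint bands of $w+2\lambda$ consecutive rows.
One band, say rows $y+1-\lambda$ to $y+w+\lambda$, has no marked point.
Let $\Omega$ be the union of the corridor $[0,c']\times[y+1,y+w]$ and rings $0,\dots,\rho+w$ of $Q'$.
Then $\Omega^\lambda$ lies in the union of the band and $Q'$.
So it has no marked point, and $V_{\Omega^\lambda}\subseteq P$.
By Lemma~\ref{lem:clear} we may assume that $M$ avoids $V_\Omega$.

\medskip\noindent\emph{Step 2: straightening.}
For $j\le\rho$, give level $j$ to the vertices in the branch sets of ring $j$ of $Q$.
Give level $\rho+1$ to all other vertices.
By (F1) and the choice of $Y$, levels change by at most $1$ along each edge of $M-Y$.
Among $\alpha,\dots,\alpha+d-1$ there is a set $J$ of $d_0+1$ consecutive levels with no special vertex.
For $j\in J$, ring $j$ minus $\Omega$ is a path of the grid.
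Let $T_j$ be a tree spanning its branch sets.

Apply Lemma~\ref{lem:straight} in $G-V_\Omega$ and replace $L$ by $L'$.
A vertex of $M-Y$ outside $R_1,\dots,R_q$ is now either \emph{low}, with level below $a$, or \emph{high}, with level above $b$.
No edge of $M$ joins a low vertex to a high one.
The vertices of each $R_i$ have degree two in $M$, and $R_i$ connects a low vertex to a high vertex.

\medskip\noindent\emph{Step 3: leading the paths through the corridor.}
For $j\in J$, choose $z_j\in V_{(j,y+w)}$ with a neighbour in $T_j$, and let $T_j^+$ be $T_j$ together with an edge to $z_j$.
For $1\le t\le\mu$, let
\[
G_t=\bigcup_{i=1}^qR_i^t\ \cup\bigcup_{j\in\Lambda_t}T_j^+ .
\]
These graphs are pairwise disjoint, and $G_t$ meets $M$ only in the paths $R_i^t$.
A set of fewer than $q$ vertices misses some $R_i^t$ and some $T_j^+$ with $j\in\Lambda_t$, and these two intersect.
By Menger's theorem, $G_t$ has $q$ disjoint paths from the first vertices of $R_1^t,\dots,R_q^t$ to $\{z_j:j\in\Lambda_t\}$.
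The same holds for the last vertices.

For odd $t$, write $\Lambda_t=\{j_1<\dots<j_q\}$ and $\Lambda_{t+1}=\{j'_1>\dots>j'_q\}$.
For each $i$, take the grid path that goes from $(j_i,y+w)$ down to row $y+i$, right to column $j'_i$, and up to $(j'_i,y+w)$.
These paths are disjoint.
They give disjoint paths from $z_{j_i}$ to $z_{j'_i}$ in $G[V_\Omega]$, which we call \emph{arches}.
Combined with the paths in $G_t$ and $G_{t+1}$, the arches link the first vertex of each $R_i^t$ to the last vertex of $R_{\pi_t(i)}^{t+1}$, for some permutation $\pi_t$.
We call this linkage the \emph{detour at $t$}.
Different detours are disjoint.

There are $w!$ detours and at most $w!$ permutations.
So two of the $w!+1$ products $\mathrm{id},\pi_1,\pi_3\pi_1,\dots$ coincide, and some nonempty run of consecutive detours composes to the identity.
Substitute the detours of this run for the corresponding parts of $R_1,\dots,R_q$.
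The result $M$ is again a subdivision of $M_0$.
From now on $t$, $j_i$ and $j'_i$ refer to the last detour of the run.

Remove the edges and inner vertices of the arches of this last detour.
What is left of $M-Y$ has two sides with no edge between them.
The first side consists of the low vertices and the new paths up to the $z_{j_i}$.
The second consists of the high vertices and the new paths from the $z_{j'_i}$ on.
Let $M_{\rm in}$ be the first side together with $Y$ and the edges of $M$ between the two.
Let $M_{\rm out}$ be the second side together with $Y$ and the remaining edges of $M$ at $Y$.
We have:
\begin{enumerate}
\item[(i)] All vertices of $M_{\rm in}-Y$ have level below $\rho$.
In the columns from $j_1$ on, $M_{\rm in}$ meets $V_\Omega$ only in the vertices $z_{j_i}$.
\item[(ii)] All vertices of $M_{\rm out}$ have level at least $\alpha$, so they lie in $P$.
Moreover, $M_{\rm out}$ meets $V_\Omega$ only in the vertices $z_{j'_i}$.
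\end{enumerate}
If $q=0$, nothing is rerouted and the two sides are just the low and the high vertices.

\medskip\noindent\emph{Step 4: reading off a pattern.}
Obtain $F$ from $M_{\rm in}$ by suppressing all vertices other than $z_{j_1},\dots,z_{j_q}$ and those of $D$.
With ports $z_{j_1},\dots,z_{j_q}$, the graph $F$ is a $Y$-pattern.
The graph
\[
\widehat M=F\cup M_{\rm out}\cup\{z_{j_i}z_{j'_i}:1\le i\le q\}
\]
is a subdivision of $M_0$.

For each $i$, take the grid path from $(j_i,y+w)$ down to row $y+i$ and then right to $(\rho,y+i)$.
Add its branch sets to the $i$-th port.
These paths are disjoint, so (i) shows that $Q$ hosts $F$.
Hence $Q'$ also hosts $F$, say with ports in rows $y_1<\dots<y_q$.

\medskip\noindent\emph{Step 5: reconnecting in $Q'$.}
For each $i$, define a grid path as follows.
Start at $(j'_i,y+w)$ and go down to row $y+q+1-i$.
Go right until ring $\rho+q+1-i$ of $Q'$ is reached.
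Follow this ring up, across the top, and down its right side to row $y_i$.
Finally, go left to column $c'+\rho+1$.

These paths lie in $\Omega$ and avoid the body of $Q'$.
They are disjoint: a path of smaller index starts further right, travels on a higher row, uses a larger ring, and turns left on a lower row.
The union of the branch sets along the $i$-th path is connected, contains $z_{j'_i}$, and is adjacent to the branch set of the $i$-th port in $Q'$.
By (ii), these unions, the model of $F$ in $Q'$, and $M_{\rm out}$ together form a minor model of $\widehat M$.
It lies in $V_\Omega\cup V(M_{\rm out})\subseteq P$.
So $M_0$ is a minor of $G[P]\in\Gc$, a contradiction.
\end{proof}

\section{A single-exponential algorithm in quadratic time}\label{sec:quad}

With $X^*=\emptyset$, Theorem~\ref{thm:irr} applies to every solution.
Deleting $V_c$ then preserves the answer, and Theorem~\ref{thm:quad} comes down to doing so efficiently.

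\begin{proof}[Proof of Theorem~\ref{thm:quad}]
A graph with a solution has $O((k+1)n)$ edges, and we reject denser inputs.
Let $t=k+h$.
Since $\ed$ is minor-monotone~\cite{BD17} and $\ed(K_t)>k$, we also reject whenever a $K_t$ minor is found.

Let $s=12288\,t^{24}$.
A set of size at most $s$ has at most $s^h$ subsets of size below $h$.
So an $s$-strip with $s^h\theta\zeta+1$ tiles has a tile that is redundant modulo $\emptyset$.
Let $a\times b$ be the dimensions of its grid; both are $k^{O(1)}$.
Let $r$ be the size that Lemma~\ref{lem:find} requires for a flat $a^2\times b^2$ grid.
By the polynomial grid theorem~\cite{CC}, there is $\omega=k^{O(1)}$ such that treewidth above $\omega$ forces an $r\times r$ grid minor.

We maintain the current graph $G$, a set $V'\subseteq V(G)$ that is initially empty, and a tree decomposition of $G[V']$ of width at most $2\omega+2$.
Each round runs Korhonen's algorithm~\cite{Kor} on $G[V']$.
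In $2^{O(\omega)}\cdot n$ time, it returns a decomposition of width at most $2\omega+1$ or reports that $\tw(G[V'])>\omega$.

If it returns a decomposition and $V'\ne V(G)$, we add a new vertex to $V'$ and to all bags.
If it returns one and $V'=V(G)$, we finish with the algorithm of~\cite{MSST} for bounded treewidth, which takes $2^{O(k\cdot\tw+\tw\log\tw)}\cdot n$ time.

Otherwise we find an $r\times r$ grid minor by dynamic programming on the stored decomposition, in $2^{(r+\omega)^{O(1)}}\cdot n$ time~\cite{ADFST}.
We apply Lemma~\ref{lem:find} to it in the whole of $G$, and cut the resulting flat $a^2\times b^2$ grid into blocks of dimensions $a\times b$.
If the branch sets of some block have at most $n^{1/3}$ vertices in total, we take this block as our strip.
If not, we merge each block into one point and take the merged grid.
In both cases $U=A$.
We compute all types, choose a redundant tile, and delete its central set $V_c$ from $G$ and $V'$.

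There are at most $2n+1$ rounds, where $n$ is the initial number of vertices.
Apart from computing types, each takes $2^{k^{O(1)}}\cdot n$ time.
In a small block, the types take $k^{O(1)}\cdot n^{2/3+o(1)}$ time.
In a merged grid they take $k^{O(1)}\cdot n^{1+o(1)}$ time, but then $|V_c|>n^{1/3}$, so this happens at most $n^{2/3}$ times.
The total is $2^{k^{O(1)}}\cdot n^2$.
\end{proof}

\section{An algorithm with the parameter dependence of treedepth}\label{sec:main}

This section proves Theorem~\ref{thm:main}.
A \emph{piece} is a graph $H$ with a partition $V(H)=X\cup B$ such that $|X|\le k+1$ and $H[B]\in\Gc$.
It is a piece \emph{of} $G$ if it is an induced subgraph of $G$ and all neighbours of $B$ in $G$ lie in $X$.
A \emph{placement} of a vertex set is a map from it to the slots and bins.
We first reduce the treewidth of a piece for a fixed placement of $X$.

\begin{lemma}\label{lem:reduce}
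Given a piece $H$ and a placement $\tau$ of $X$, one can compute in $k^{O(1)}n^{O(1)}$ time a set $B_\tau\subseteq B$ and a tree decomposition of $H[B_\tau]$ of width $O(k^{3/2})$ with the following property.
If $H$ is a piece of $G$, then every solution of $G-(B\setminus B_\tau)$ that extends $\tau$ can be turned, in the same time, into a solution of $G$ without changing it outside $B$.
\end{lemma}
\begin{proof}
Let $a_0=12288\,h^{24}$, $s=k+1+a_0$, and
\[
\ell=(h^2+3)(k+1)+2^{a_0+h}\theta\zeta+1=O(k).
\]
An $s$-strip with $\ell$ tiles has $O(k)$ rows and $O(k^2)$ columns.
So Lemma~\ref{lem:find} with $t=h$ needs a grid minor of side $O(k^{3/2})$ to produce one.
Apply Theorem~\ref{thm:grid} to $H[B]$ with this side length.
If it returns a decomposition, we stop.
Otherwise we obtain $A\subseteq B$ and a flat grid in $H[B]-A$.
With $U=X\cup A$, this is an $s$-strip in every graph of which $H$ is a piece, and its types depend only on $H$.
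We will delete the central set $V_c$ of one tile and repeat.
It suffices to prove the required property for one deletion, since the deletions can be undone in reverse order.

Let $X_{\rm slot}$ and $X_{\rm bin}$ be the vertices that $\tau$ maps to slots and to bins.
For a bin $\gamma$, let $X(\gamma)$ be the set of vertices of $X_{\rm slot}$ placed above $\gamma$.
Call $\gamma$ \emph{plausible} if the vertices of $X_{\rm slot}\setminus X(\gamma)$ together see at most $k+1$ tiles.
There are at most $k+2$ different sets $X(\gamma)$, so this is easy to check.
Let $X^*$ be the intersection of the sets $X(\gamma)$ over all plausible bins.
We choose a tile that is redundant modulo $X^*$.
If there is no plausible bin or no such tile, we choose any tile.

Let $c$ be the centre of the chosen tile, and let $\varphi$ be a solution of $G-V_c$ that extends $\tau$.
Take $\beta$, $P$ and $Z$ from Lemma~\ref{lem:bin}.
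The vertices of $X_{\rm slot}\setminus X(\beta)$ are outside $P\cup Z$, so they see no intact tile.
Hence $\beta$ is plausible and $X^*$ is placed above $\beta$.
It remains to show that a redundant tile exists, for then we have chosen one and Theorem~\ref{thm:irr} applies.

The deepest common ancestor of all plausible bins is also the deepest common ancestor of two of them, say $\gamma_1$ and $\gamma_2$, possibly equal.
Therefore $X^*=X(\gamma_1)\cap X(\gamma_2)$, and the vertices of $X_{\rm slot}\setminus X^*$ together see at most $2(k+1)$ tiles.

Let $Y_0$ be the set of vertices of $X_{\rm bin}$ that see at least $h^2$ intact tiles.
They have neighbours in $P$ and are not in $Z$, so they lie in $P$.
By Lemma~\ref{lem:bin}(c), $|Y_0|<h$.
The vertices of $X_{\rm bin}\setminus Y_0$ together see at most $h^2(k+1)$ intact tiles and at most $k+1$ others.

Thus all but $(h^2+3)(k+1)$ tiles are seen only by vertices of $X^*\cup A\cup Y_0$.
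For these tiles, redundancy concerns only the at most $2^{a_0+h}$ subsets $Y$ of $A\cup Y_0$.
Each such $Y$ rules out at most $\theta\zeta$ tiles.
By the choice of $\ell$, a redundant tile remains.
\end{proof}

We turn to the dynamic programming.
It combines the states of~\cite{RRSS,JLNS} with the representatives of~\cite{BST}, much as in~\cite{MSST}.

\begin{definition}
Let $W\subseteq V(H)$.
A \emph{record} on $W$ is a triple $(\tau,S,\Rc)$, where
\begin{itemize}
\item $\tau$ is a placement of $W$;
\item $S$ is a set of slots in $\Clos(\tau(W))\setminus\tau(W)$;
\item $\Rc$ is an equivalence class of boundaried graphs in $\Gc$, whose boundary is the set of vertices that $\tau$ maps to bins.
\end{itemize}
A solution $\varphi$ of $H$ \emph{realizes} the record if it extends $\tau$, its remainder belongs to $\Rc$, and $S$ contains every slot of $\Clos(\tau(W))$ that holds a vertex outside $W$.
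The \emph{table} of $(H,W)$ is the set of realized records, up to automorphisms of $\TT$.
\end{definition}

Two operations on boundaried graphs respect equivalence.
One is shrinking the boundary.
The other is taking the union of two graphs that share only common boundary vertices and agree on them, with the union of the boundaries as the new boundary.
In both cases the additional vertices and edges can be regarded as part of the test graph $J$.
We write $\Rc_1\cup\Rc_2$ for the second operation on classes.

\begin{lemma}\label{lem:rules}
Tables obey the following rules.
\begin{description}
\item[Forget.] Let $W'\subseteq W$.
A record $(\tau',S',\Rc')$ on $W'$ is realized if and only if there is a realized record $(\tau,S,\Rc)$ on $W$ such that $\tau$ extends $\tau'$, the class $\Rc'$ arises from $\Rc$ by shrinking the boundary, and $S'$ contains every slot of $\Clos(\tau'(W'))$ that lies in $S\cup\tau(W\setminus W')$.
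\item[Join.] Let $H=H_1\cup H_2$ for induced subgraphs $H_1,H_2$, let $W_i\subseteq V(H_i)$, and suppose that $V(H_1)\cap V(H_2)=W_1\cap W_2$.
A record $(\tau,S,\Rc)$ on $W=W_1\cup W_2$ is realized in $H$ if and only if $\tau$ maps no two vertices to the same slot and there are records $(\tau|_{W_i},S_i,\Rc_i)$ realized in $H_i$, with $S_1,S_2$ disjoint subsets of $S$ and $\Rc=\Rc_1\cup\Rc_2$.
\end{description}
\end{lemma}
\begin{proof}
For the forward implications, take a realizing solution, or its restrictions to $H_1$ and $H_2$, and record exactly the slots that are occupied.
For the converse of the first rule, the same solution realizes both records.

For the converse of the second rule, let $\varphi_i$ realize the record on $W_i$.
Every non-leaf node of $\TT$ has infinitely many children.
So we can compose $\varphi_i$ with an automorphism that fixes $\Clos(\tau(W_i))$ pointwise, and moves the rest of its image away from $\Clos(\tau(W))$ and from the image of the other solution.
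A vertex of $H_i-W_i$ now lies in a bin, in $S_i$, or in a slot outside $\Clos(\tau(W))$ that the other solution does not use.
Hence $\varphi_1\cup\varphi_2$ puts at most one vertex in each slot.
Every edge lies in $H_1$ or $H_2$, and the remainder belongs to $\Rc$, so it is in $\Gc$.
Thus $\varphi_1\cup\varphi_2$ is a solution that realizes the record.
\end{proof}

On a bag of size $k^{3/2}$ there can be $2^{\Theta(k^{5/2})}$ choices for $S$.
We avoid most of them as follows.
For $X\subseteq W$, a solution is \emph{$X$-tidy} if all slots that it uses lie in $\Clos(\varphi(X))$.
A record is \emph{$X$-tidy} if all slots in $S\cup\tau(W)$ lie in $\Clos(\tau(X))$.
The \emph{$X$-tidy table} consists of the $X$-tidy records realized by $X$-tidy solutions.

Lemma~\ref{lem:rules} holds for $X$-tidy tables whenever $X$ is contained in all the boundaries involved.
Indeed, its proof only restricts solutions, applies automorphisms and takes unions, and these steps preserve tidiness.

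\begin{lemma}\label{lem:cost}
Let $f(k)=4^{k^2}\cdot2^{O(k^{3/2}\log k)}$.
Either rule can be applied in $f(k)$ time to tables with $|W|\le k+1$, and to $X$-tidy tables with $|X|\le k+1$ and $|W|=O(k^{3/2})$.
\end{lemma}
\begin{proof}
Place the vertices of $W$ one at a time.
Up to automorphism, the next position is determined by its depth and by its deepest ancestor in the closure of the earlier positions.
This gives $k^{O(1)}$ choices per vertex, and so $2^{O(|W|\log k)}$ placements, each with a canonical form that is easy to compute.

Since $\Gc$ is sparse, Theorem~\ref{thm:rep} gives a list of $2^{O(k^{3/2}\log k)}$ small boundaried graphs that contains a member of every class.
If two graphs are not equivalent, then some test graph $J$ distinguishes them.
This $J$ lies in $\Gc$, so it can be taken from the list.
Hence the class of a graph on $O(k^{3/2})$ vertices can be identified in $2^{O(k^{3/2}\log k)}$ time.

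For a fixed placement, all sets of slots in the rules are subsets of one set of at most $k(k+1)$ slots.
There are thus at most $4^{k(k+1)}$ pairs $(S,S')$, and at most $4^{k(k+1)}$ triples $(S,S_1,S_2)$ with $S_1,S_2$ disjoint subsets of $S$.
\end{proof}

The rules compute a table along a rooted tree decomposition in the usual way.
At a node with bag $W$, we start with the table of $(H[W],W)$, which is found by inspection.
For each child, we forget the vertices outside $W$ and join the result.

\begin{lemma}\label{lem:piece}
Given a piece $H$ and a tree decomposition of $H[B]$ of width $O(k^{3/2})$, the table of $(H,X)$ can be computed in $f(k)\cdot n^{O(1)}$ time.
\end{lemma}
\begin{proof}
Add $X$ to every bag, compute the $X$-tidy tables, and finally forget all vertices outside $X$.
Every record on $X$ is $X$-tidy.
So it suffices to show that a record realized by a solution $\varphi$ is also realized by an $X$-tidy one.

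Consider each node $u\notin\Clos(\varphi(X))$ whose parent is in $\Clos(\varphi(X))$.
Move all vertices in the subtree of $u$ to a single bin of that subtree.
Their neighbours outside the subtree lie in slots above $u$, so adjacent vertices remain comparable.
The moved vertices belong to $B$, so they induce a graph in $\Gc$.
The new solution is $X$-tidy, and it uses the same slots of $\Clos(\varphi(X))$.
Its remainder differs only in components that avoid $X$.
As $\Gc$ is closed under disjoint union and subgraphs, the equivalence class is unchanged.
\end{proof}

We can now assemble the algorithm.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use iterative compression~\cite{RSV}: we add the vertices one at a time and reject as soon as the current graph has no solution.
It is therefore enough to solve $G$ when we are given a vertex $v$ and a solution $\psi$ of $G-v$.

For a node $u$ in the closure of the image of $\psi$, let $X_u$ consist of $v$ and the vertices in slots that are ancestors of $u$.
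These sets have size at most $k+1$.
They form a tree decomposition of the subgraph induced by $v$ and the vertices in slots.
For each bin $u$ of this tree, $X_u$ and $B_u=\psi^{-1}(u)$ form a piece of $G$.

For each such bin and each of the $2^{O(k\log k)}$ placements $\tau$ of $X_u$ up to automorphism, compute $B_{u,\tau}$ by Lemma~\ref{lem:reduce}.
Compute the table of $(G[X_u\cup B_{u,\tau}],X_u)$ by Lemma~\ref{lem:piece}, and keep only the records with placement $\tau$.
Use the union of these sets over all $\tau$ as the table at $u$.
Then apply the rules along the tree, and accept if the table at the root is nonempty.
This takes $f(k)\cdot n^{O(1)}$ time.

Suppose that $G$ has a solution $\varphi$, and let $\tau_u=\varphi|_{X_u}$.
Restrict $\varphi$ to
\[
G'=G-\bigcup_u\,(B_u\setminus B_{u,\tau_u}),
\]
where the union is over the bins.
The records of this restriction at the bins are kept.
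By the forward implications in Lemma~\ref{lem:rules}, its records at all other nodes are derived, so we accept.

Conversely, suppose that we accept.
Tracing back a record at the root selects one record, with some placement $\tau_u$, at each bin $u$.
Define $G'$ as above for these placements.
The converse implications construct a solution of $G'$ that equals $\tau_u$ on each $X_u$ up to an automorphism.
The property in Lemma~\ref{lem:reduce} is invariant under automorphisms, so we can restore the pieces one at a time.
Restoring $B_u$ changes nothing outside $B_u$, and in particular it changes no placement of a set $X_{u'}$.
We end with a solution of $G$.
\end{proof}

We close the section with the simple reduction mentioned in the introduction.

\begin{observation}\label{obs:td}
From a graph $G$ one can construct in linear time a graph $G'$ such that $\ed(G')$ equals the treedepth of $G$.
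\end{observation}
\begin{proof}
Let $F$ be a minor-minimal graph outside $\Gc$; it is connected.
For each $v\in V(G)$, add a copy $F_v$ of $F$ and identify one of its vertices with $v$.
A treedepth decomposition of $G$ of height $k$ extends to a solution of $G'$ by putting each $F_v-v$ into a new bin below $v$.

Conversely, in a solution of $G'$, the connected graph $F_v$ has a vertex whose image is an ancestor of all images of $F_v$.
This image is a slot, as $F\notin\Gc$.
Assign $v$ to that slot.
Distinct vertices of $G$ get distinct slots and adjacent vertices get comparable slots, so the treedepth is at most $k$.
\end{proof}

\section{Conclusion}

We have shown that elimination distance to any minor-closed class can be computed in $4^{k^2+o(k^2)}\cdot n^{O(1)}$ time, and also in $2^{k^{O(1)}}\cdot n^2$ time.
In the first bound the class contributes only a factor $2^{O(k^{3/2}\log k)}$.
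The constants hidden there are large, as they come from Theorems~\ref{thm:vital}, \ref{thm:insulated} and~\ref{thm:rep}.

We do not obtain the advantages of both algorithms at once.
The first one reduces the treewidth of a piece separately for each placement of its neighbours, and it repeats this work in every compression step.
Sharing this work seems to be the main obstacle to a smaller polynomial.
Since membership in $\Gc$ can be tested in almost-linear time, we expect the following.

\begin{conjecture}
For every minor-closed class $\Gc$, \ED{} can be solved in $2^{O(k^2)}\cdot n^{1+o(1)}$ time.
\end{conjecture}

\begin{thebibliography}{99}\small
\bibitem{ADFST} I. Adler, F. Dorn, F. V. Fomin, I. Sau, and D. M. Thilikos. Faster parameterized algorithms for minor containment. \emph{Theoret. Comput. Sci.}, 2011.
\bibitem{AKL22} A. Agrawal, L. Kanesh, D. Lokshtanov, F. Panolan, M. S. Ramanujan, S. Saurabh, and M. Zehavi. Deleting, eliminating and decomposing to hereditary classes are all FPT-equivalent. \emph{SODA}, 2022.
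\bibitem{BST} J. Baste, I. Sau, and D. M. Thilikos. Hitting minors on bounded treewidth graphs. IV. An optimal algorithm. \emph{SIAM J. Comput.}, 2023.
\bibitem{BD16} J. Bulian and A. Dawar. Graph isomorphism parameterized by elimination distance to bounded degree. \emph{Algorithmica}, 2016.
\bibitem{BD17} J. Bulian and A. Dawar. Fixed-parameter tractable distances to sparse graph classes. \emph{Algorithmica}, 2017.
\bibitem{CC} C. Chekuri and J. Chuzhoy. Polynomial bounds for the grid-minor theorem. \emph{J. ACM}, 2016.
\bibitem{FGSST} F. V. Fomin, P. A. Golovach, I. Sau, G. Stamoulis, and D. M. Thilikos. Compound logics for modification problems. \emph{ICALP}, 2023.
\bibitem{GSTcomb} P. A. Golovach, G. Stamoulis, and D. M. Thilikos. Combing a linkage in an annulus. \emph{SIAM J. Discrete Math.}, 2023.
\bibitem{GSTmc} P. A. Golovach, G. Stamoulis, and D. M. Thilikos. Model-checking for first-order logic with disjoint paths predicates in proper minor-closed graph classes. \emph{SODA}, 2023.
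\bibitem{GSW} M. Gorsky, M. T. Seweryn, and S. Wiederrecht. The price of homogeneity is polynomial. arXiv:2602.01882, 2026.
\bibitem{GSTW} M. Gorsky, G. Stamoulis, D. M. Thilikos, and S. Wiederrecht. Catching rats in $H$-minor-free graphs. arXiv:2506.22857, 2025.
\bibitem{JLNS} L. Jaffke, P. T. de Lima, W. Nadara, and E. Sam. A parameterized complexity analysis of bounded height depth-first search trees. arXiv preprint, 2025.
\bibitem{JKW21} B. M. P. Jansen, J. J. H. de Kroon, and M. W\l odarczyk. Vertex deletion parameterized by elimination distance and even less. \emph{STOC}, 2021.
\bibitem{JKW23} B. M. P. Jansen, J. J. H. de Kroon, and M. W\l odarczyk. 5-approximation for $\mathcal H$-treewidth essentially as fast as $\mathcal H$-deletion parameterized by solution size. \emph{ESA}, 2023.
\bibitem{JLS} B. M. P. Jansen, D. Lokshtanov, and S. Saurabh. A near-optimal planarization algorithm. \emph{SODA}, 2014.
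\bibitem{KTW} K. Kawarabayashi, R. Thomas, and P. Wollan. A new proof of the flat wall theorem. \emph{J. Combin. Theory Ser. B}, 2018.
\bibitem{Kor} T. Korhonen. A single-exponential time 2-approximation algorithm for treewidth. \emph{FOCS}, 2021.
\bibitem{KPS} T. Korhonen, Mi. Pilipczuk, and G. Stamoulis. Minor containment and disjoint paths in almost-linear time. \emph{FOCS}, 2024.
\bibitem{MS} D. Marx and I. Schlotter. Obtaining a planar graph by vertex deletion. \emph{Algorithmica}, 2012.
\bibitem{MSST} L. Morelle, I. Sau, G. Stamoulis, and D. M. Thilikos. Faster parameterized algorithms for modification problems to minor-closed classes. \emph{TheoretiCS} 3, Article 19, 2024. Conference version in \emph{ICALP}, 2023.
\bibitem{RSV} B. Reed, K. Smith, and A. Vetta. Finding odd cycle transversals. \emph{Oper. Res. Lett.}, 2004.
\bibitem{RRSS} F. Reidl, P. Rossmanith, F. S\'anchez Villaamil, and S. Sikdar. A faster parameterized algorithm for treedepth. \emph{ICALP}, 2014.
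\bibitem{RS13} N. Robertson and P. D. Seymour. Graph minors. XIII. The disjoint paths problem. \emph{J. Combin. Theory Ser. B}, 1995.
\bibitem{RS20} N. Robertson and P. D. Seymour. Graph minors. XX. Wagner's conjecture. \emph{J. Combin. Theory Ser. B}, 2004.
\bibitem{RS21} N. Robertson and P. D. Seymour. Graph minors. XXI. Graphs with unique linkages. \emph{J. Combin. Theory Ser. B}, 2009.
\bibitem{RS22} N. Robertson and P. D. Seymour. Graph minors. XXII. Irrelevant vertices in linkage problems. \emph{J. Combin. Theory Ser. B}, 2012.
\bibitem{SST} I. Sau, G. Stamoulis, and D. M. Thilikos. $k$-apices of minor-closed graph classes. II. Parameterized algorithms. \emph{ACM Trans. Algorithms}, 2022.
\bibitem{ST} P. D. Seymour and R. Thomas. Graph searching and a min-max theorem for tree-width. \emph{J. Combin. Theory Ser. B}, 1993.
\end{thebibliography}

\end{document}
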